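\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title[Large deviations on free products: a short proof]{A short proof of the large deviation principle for random walks on free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large deviations, random walks, free products, subadditivity}
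\subjclass[2020]{60B15, 60F10, 60G50, 20E06}

\begin{abstract}
Corso proved a large deviation principle for the word length of a random walk on a free product of groups of subexponential growth, when the steps generate a pattern-avoiding semigroup. We give a short, self-contained proof, in which one application of Fekete's lemma replaces the separate arguments for existence, convexity and identification of the rate function. No growth condition is needed, and a moment condition is needed only for properness of the rate function.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main result}

Let $G$ be a finitely generated group with a word length $\ell$, and let $Y_n=X_1\cdots X_n$ be a product of independent random elements of $G$ with common law $\mu$. Although $\ell$ is merely subadditive, $\ell(Y_n)$ obeys many of the limit theorems known for sums of independent real variables. The law of large numbers holds on every group as soon as $\mu$ has a finite first moment (\cite{Kingman,Guivarch}). Central limit theorems were obtained by Sawyer and Steger (\cite{Sawyer-Steger}) on free groups and by Benoist and Quint (\cite{Benoist-Quint}) on hyperbolic groups. Large deviations were analysed by Lalley (\cite{Lalley}) for finite-range walks on free groups, and by Corso (\cite{Corso}) on free products. The latter result is the subject of this article.

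Throughout, $G=G_1\ast\cdots\ast G_r$ is a free product of $r\geq 2$ non-trivial finitely generated groups, $S_i$ is a finite generating set of $G_i$, and $\ell$ is the word length with respect to $S=\bigcup_i S_i$. We write $\Ga$ for the semigroup generated by the support of $\mu$. Roughly speaking, $\Ga$ is \emph{pattern-avoiding} if, for every word $\omega$ of some fixed size, it contains an element $a$ such that neither $a$ nor $a^{-1}$ begins with $\omega$; see Definition~\ref{pattern}. For $\theta,x\in\R$, put
\begin{equation}
\label{rate}
\La(\theta)=\limsup_{n\to\infty}\frac1n\log\E\bigl[e^{\theta\ell(Y_n)}\bigr],
\qquad
I(x)=\sup_{\theta\in\R}\,\{\theta x-\La(\theta)\}.
\end{equation}

Corso's theorem \cite[Thm.~1.4]{Corso} assumes that $\Ga$ is pattern-avoiding and that every $G_i$ has subexponential growth. It makes three assertions: the sequence $\frac1n\ell(Y_n)$ satisfies the weak large deviation principle (LDP) with a convex rate function; if $\E[e^{\tau\ell(X_1)}]<\infty$ for some $\tau>0$, the full LDP holds and the rate function is proper; and if this expectation is finite for all $\tau>0$, the rate function equals $I$. All three are contained in the statement we prove.

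\begin{thm}
\label{main}
Let $G$ and $\ell$ be as above, with factors of arbitrary growth, and let $\mu$ be a probability measure on $G$ for which $\Ga$ is pattern-avoiding.
\begin{enumerate}
\item The sequence $\bigl(\frac1n\ell(Y_n)\bigr)_{n\geq1}$ satisfies the full LDP, and its rate function is the convex function $I$ of~\eqref{rate}.
\item If $\E[e^{\tau\ell(X_1)}]<\infty$ for some $\tau>0$, then $I$ is proper.
\end{enumerate}
\end{thm}

The simplest earlier arguments known to us rest on an \emph{insertion property}: the lengths of two elements become additive, up to a constant, once a suitable member of a fixed finite set is placed between them. Such a property was proved by Gou\"ezel (\cite[Lem.~2.4]{Gouezel}) for hyperbolic groups and by Yang (\cite{Yang}) for actions with contracting elements. Its use for large deviations is indicated in a footnote to \cite[Sec.~6.1]{Corso} and carried out in \cite{Corso-relhyp} for irreducible walks, that is, when $\Ga=G$. Boulanger, Mathieu, Sert and Sisto (\cite{BMSS}) prove the weak LDP with convex rate function whenever $\Ga$ contains a Schottky set, which is a form of the same property, and they construct such sets in hyperbolic spaces. Both papers reach the full LDP and the formula~\eqref{rate} under the moment conditions of \cite{Corso}.

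\begin{rmk}
A recent preprint of Corso (\cite{Corso-unified}) treats free groups, hyperbolic groups and actions with contracting elements in a common framework. We have seen only excerpts of it. The comparison of proofs below therefore does not extend to it, and we claim no priority over it for the weaker hypotheses of Theorem~\ref{main}.
\end{rmk}

\subsection{Outline of the strategy}

The proofs in \cite{Corso,Corso-relhyp,BMSS} use the subadditive method of Lanford (\cite{Lanford}) on the probability that $\frac1n\ell(Y_n)$ falls in an interval or a half-line. In \cite{Corso,Corso-relhyp} one selects sets on which arbitrarily long products have almost additive length, interpolates between the times of a non-lacunary sequence, applies an abstract criterion for the weak LDP, and repeats the selection to get convexity. In \cite{BMSS} the two tails are treated separately and then assembled into an LDP. All three go on to exponential tightness, Varadhan's lemma and Fenchel--Moreau duality.

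We need none of these steps. The upper bound with rate function $I$ is Chernoff's bound, valid on any group, so only the lower bound is at issue. To prove it, we replace the indicator of an interval by an exponential weight, and study
\[
Z_n(u)=\E\bigl[e^{-K|\ell(Y_n)-u|}\bigr]
\]
for a large constant $K$. A cut vertex of the Cayley graph gives the insertion property (Lemma~\ref{insertion}), in place of the letter-by-letter case analysis of \cite[Lem.~4.2]{Corso}. One insertion and the triangle inequality show that $Z_n$ is supermultiplicative, up to a constant factor and a shift in time (Lemma~\ref{supermult}). Fekete's lemma then yields a decay rate $J$ which is convex and \emph{finite on all of} $\R$. Thus $J$ has a supporting line at every point, with no boundary cases to consider, and summing a geometric series gives $J\leq I$. The lower bound follows.

Each ingredient has a precedent. The insertion property was discussed above, and our proof of it is a variant of ping-pong. Applying subadditivity to exponentials of concave Lipschitz functions is Bryc's method for mixing sequences (\cite{Bryc}; see also \cite[Secs.~4.4 and~6.4]{De-Ze}). Identifying the rate function through the finite-time bound in Fekete's lemma and a supporting line follows the proof of Cram\'er's theorem by Cerf and Petit (\cite{Cerf-Petit}), in the tradition of Bahadur and Zabell (\cite{Bahadur-Zabell}). Our contribution is to derive insertion directly from pattern avoidance, and to combine these devices so that no general theorem on large deviations is required.

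\subsection{Outline of the article}

Sections~\ref{preliminaries} and~\ref{largedeviations} contain the definitions. The lower bound is proved in Section~\ref{lower}, and the proof of Theorem~\ref{main} is completed in Section~\ref{upper}. Section~\ref{final} records two extensions.

\section{Random walks on free products}
\label{preliminaries}

\subsection{Word length and random walks}

The length $\ell(g)$ is the least number of elements of $S\cup S^{-1}$ whose product is $g$. Thus $d(g,h)=\ell(g^{-1}h)$ is the distance in the Cayley graph, whose edges join $g$ to $gs$ for $s\in S\cup S^{-1}$. Multiplying an element by $h$, on either side, changes its length by at most $\ell(h)$.

We set $Y_0=e$. An element $g$ lies in $\Ga\cup\{e\}$ exactly when $\P(Y_n=g)>0$ for some $n\geq0$.

\subsection{Pattern-avoiding semigroups}

A \emph{letter} is a non-trivial element of one of the factors. Every $g\in G$ can be written in a unique way as a \emph{reduced word} $x_1\cdots x_m$, a product of letters in which neighbours belong to different factors. The number $m\geq0$ is the \emph{type size} of $g$, and the elements $[g]_k=x_1\cdots x_k$, for $0\leq k\leq m$, are the \emph{prefixes} of $g$. As there are at least two non-trivial factors, every reduced word is a prefix of reduced words of all larger type sizes.

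\begin{defn}[{\cite[Sec.~2.2]{Corso}}]
\label{pattern}
Let $\omega$ have type size $D\geq1$, let $a$ have type size $m\geq2$, and put $k=\min\{D,\lfloor m/2\rfloor\}$. We say that $a$ \emph{avoids} $\omega$ if
\[
[a]_k\neq[\omega]_k\quad\text{and}\quad[a^{-1}]_k\neq[\omega]_k .
\]
The semigroup $\Ga$ is \emph{pattern-avoiding} if, for some $D\geq1$, every word of type size $D$ is avoided by an element of $\Ga$.
\end{defn}

In the language of \cite{Corso}, the two conditions say that $a$ does not start with $\omega$ and does not end with $\omega^{-1}$.\footnote{When $k<D$, the formula for ``ends with'' in \cite[Sec.~2.2]{Corso} compares the last $k$ letters of $a$ with the first, rather than the last, $k$ letters of $\omega^{-1}$. This is an indexing slip. Read literally, it would make the subgroup generated by $s_1s_2$ in the free group $\langle s_1,s_2\rangle$ pattern-avoiding with $D=2$. The introduction to \cite{Corso} states that this subgroup is not pattern-avoiding, and walks on it can have non-convex rate functions.}

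\section{Large deviation principle}
\label{largedeviations}

Let $\mu_n$ be the law of $\frac1n\ell(Y_n)$. The \emph{full LDP} with a lower semicontinuous rate function $I\colon\R\to[0,\infty]$ consists of the two bounds
\begin{align}
\label{lb}
\liminf_{n\to\infty}\frac1n\log\mu_n(V)&\geq-\inf_V I\quad\text{for all open }V\subset\R,\\
\label{ub}
\limsup_{n\to\infty}\frac1n\log\mu_n(F)&\leq-\inf_F I\quad\text{for all closed }F\subset\R.
\end{align}
The \emph{weak LDP} asks for~\eqref{lb}, and for~\eqref{ub} only when $F$ is compact. The function $I$ is \emph{proper} if the sets $\{I\leq\alpha\}$, $\alpha\in\R$, are compact.

From now on $\La$ and $I$ are given by~\eqref{rate}. Clearly $\La(0)=0$ and $\La\geq0$ on $[0,\infty)$. Since $\P(\ell(Y_n)\leq nM)\geq\P(\ell(X_1)\leq M)^n$, we also have
\begin{equation}
\label{negative}
\theta M+\log\P(\ell(X_1)\leq M)\leq\La(\theta)\leq0\qquad\text{for all }\theta\leq0,\ M\geq0.
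\end{equation}
In particular $\La>-\infty$. So $I$ is a supremum of affine functions, one of which is zero; it is therefore convex, lower semicontinuous and non-negative. By~\eqref{negative}, it is infinite on $(-\infty,0)$.

We use \emph{Fekete's lemma} in the following form: if $t\geq1$ and $(u_n)_{n\geq t}$ are non-negative reals with $u_{m+n}\leq u_m+u_n$ for all $m,n\geq t$, then $u_n/n$ converges to $\inf_{m\geq t}u_m/m$. (Fix $m$, write $n=km+j$ with $t\leq j<t+m$, and use $u_n\leq ku_m+u_j$.)

\section{The lower bound}
\label{lower}

In this section $\Ga$ is pattern-avoiding. Two lemmas lead to the lower bound, and the first contains all the geometry.

\begin{lem}
\label{insertion}
There are a finite set $\cT\subset\Ga\cup\{e\}$ and a constant $C$ such that, for all $g,h\in G$, some $b\in\cT$ satisfies
\[
|\ell(gbh)-\ell(g)-\ell(h)|\leq C.
\]
\end{lem}

\begin{proof}
Take the least $D$ allowed by Definition~\ref{pattern}. Some $a_0\in\Ga$ has type size at least $2D$. For $D=1$ this is part of the definition; for $D>1$, we would otherwise always have $k=\lfloor m/2\rfloor\leq D-1$, and $D-1$ would serve as well. The element $a_0$ avoids all words of type size $D$ other than $[a_0]_D$ and $[a_0^{-1}]_D$. Choose $a_1,a_2\in\Ga$ avoiding these two words respectively, and set $\cT=\{e,a_0,a_1,a_2\}$.

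Given $h$, truncate or extend its reduced word to a word $\omega$ of type size $D$. Pick $a\in\{a_0,a_1,a_2\}$ avoiding $\omega$, and let $m,k$ be as in Definition~\ref{pattern}. Then neither $p=[a]_k$ nor $[a^{-1}]_k$ is a prefix of $h$. By the latter fact, when the product $ah$ is reduced, at most $k-1$ letters of $a$ cancel and at most one more merges with a letter of $h$. The first $m-k\geq k$ letters of $a$ are untouched. Hence, if $U$ is the set of elements having $p$ as a prefix,
\[
h\notin U\quad\text{and}\quad ah\in U.
\]

Given $g$, we can therefore choose $b\in\{e,a\}$ so that exactly one of $g^{-1}$ and $bh$ lies in $U$. Right multiplication by an element of $S\cup S^{-1}$ preserves all letters of a reduced word except possibly the last, so $p$ is the only vertex of $U$ with a neighbour outside $U$. A geodesic from $g^{-1}$ to $bh$ must then pass through $p$, and
\[
\ell(gbh)=d(g^{-1},p)+d(p,bh)=\ell(gp)+\ell(p^{-1}bh).
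\]
This differs from $\ell(g)+\ell(h)$ by at most $\ell(p)+\ell(p^{-1}b)$, and there are at most six possible pairs $(p,b)$.
\end{proof}

For $K>0$, $n\geq0$ and $u\in\R$, let
\[
Z_n(u)=\E\bigl[e^{-K|\ell(Y_n)-u|}\bigr]\in(0,1].
\]
By the triangle inequality, $\log Z_n$ is $K$-Lipschitz.

\begin{lem}
\label{supermult}
For each $K>0$ there are an integer $t\geq1$ and $c\in(0,1]$ such that
\[
Z_{m+n+t}(u+v)\geq c\,Z_m(u)Z_n(v)\qquad\text{for all }m,n\geq0\text{ and }u,v\in\R.
\]
\end{lem}

\begin{proof}
For each $b\in\cT$, choose $t_b\geq0$ with $\P(Y_{t_b}=b)>0$. Fix an integer $t$ larger than all the $t_b$, and for each $b$ choose $b'\in G$ with $\P(Y_{t-t_b}=b')>0$. Put
\[
q=\min_{b\in\cT}\P(Y_{t_b}=b)\,\P(Y_{t-t_b}=b'),\qquad C'=C+\max_{b\in\cT}\ell(b').
\]
Splitting $m+n+t$ steps into consecutive blocks of sizes $m$, $t_b$, $n$ and $t-t_b$, we get, for every $b\in\cT$,
\[
Z_{m+n+t}(u+v)\geq q\sum_{g,h\in G}\P(Y_m=g)\,\P(Y_n=h)\,e^{-K|\ell(gbhb')-u-v|}.
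\]
By Lemma~\ref{insertion}, for each pair $(g,h)$ at least one $b\in\cT$ satisfies
\[
|\ell(gbhb')-u-v|\leq|\ell(g)-u|+|\ell(h)-v|+C'.
\]
Averaging the previous bound over $b\in\cT$ proves the lemma with $c=qe^{-KC'}/|\cT|$.
\end{proof}

\begin{prop}
\label{lowerbound}
For all $x\in\R$ and $\eps>0$,
\[
\liminf_{n\to\infty}\frac1n\log\P\bigl(|\ell(Y_n)-nx|<n\eps\bigr)\geq-I(x).
\]
Consequently~\eqref{lb} holds.
\end{prop}

\begin{proof}
We may assume that $I(x)<\infty$. Fix $K>I(x)/\eps$, take $t$ and $c$ from Lemma~\ref{supermult}, and set
\[
f_n(y)=-\log\bigl(c\,Z_{n-t}(ny)\bigr)\in[0,\infty)\qquad\text{for }n\geq t,\ y\in\R.
\]
In this notation the lemma reads
\begin{equation}
\label{subadd}
f_{m+n}\Bigl(\frac{my+nz}{m+n}\Bigr)\leq f_m(y)+f_n(z)\qquad\text{for }m,n\geq t,\ y,z\in\R.
\end{equation}
Taking $y=z$, Fekete's lemma provides a finite limit
\begin{equation}
\label{J}
J(y)=\lim_{n\to\infty}\frac{f_n(y)}{n}=\inf_{n\geq t}\frac{f_n(y)}{n}.
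\end{equation}
Like each $f_n/n$, the function $J$ is $K$-Lipschitz, and~\eqref{subadd} with $m=n$ shows that it is mid-point convex. So $J$ is a finite convex function on $\R$, and there is $\theta\in\R$ with
\[
J(y)\geq J(x)+\theta(y-x)\qquad\text{for all }y\in\R.
\]

Using the infimum in~\eqref{J}, we obtain, for all integers $j\geq0$ and $n\geq t$,
\begin{equation}
\label{point}
\P(\ell(Y_{n-t})=j)\leq Z_{n-t}(j)\leq c^{-1}e^{-nJ(j/n)}\leq c^{-1}e^{n(\theta x-J(x))}e^{-\theta j}.
\end{equation}
Let $\sigma<\theta$. Multiplying by $e^{\sigma j}$ and summing over $j$ gives
\[
\E\bigl[e^{\sigma\ell(Y_{n-t})}\bigr]\leq\frac{e^{n(\theta x-J(x))}}{c\,(1-e^{\sigma-\theta})},
\qquad\text{whence}\qquad
\La(\sigma)\leq\theta x-J(x).
\]
Thus $I(x)\geq\sigma x-\La(\sigma)\geq J(x)-(\theta-\sigma)x$. Letting $\sigma\to\theta$, we find that
\[
J(x)\leq I(x)<K\eps .
\]

Finally, the definition of $Z_n$ gives
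\[
\P\bigl(|\ell(Y_n)-nx|<n\eps\bigr)\geq Z_n(nx)-e^{-nK\eps}.
\]
Since $\log Z_n(nx)$ and $\log Z_n((n+t)x)$ differ by at most $Kt|x|$, it follows from~\eqref{J} that $Z_n(nx)=e^{-nJ(x)+o(n)}$. The term $e^{-nK\eps}$ is exponentially smaller, so the lower limit in the statement is at least $-J(x)\geq-I(x)$.
\end{proof}

\section{The upper bound and properness of the rate function}
\label{upper}

What remains is the classical Chernoff argument, which makes no use of the hypothesis on $\Ga$.

\begin{prop}
\label{upperbound}
The bound~\eqref{ub} holds for every closed set $F\subset\R$.
\end{prop}

\begin{proof}
We may assume that $F\subset[0,\infty)$ and $\inf_FI>0$. Let $0<\alpha<\inf_FI$. By the definition of $I$, the set $F$ is covered by the open sets
\[
H_\theta=\{y\in\R:\theta y>\La(\theta)+\alpha\},\qquad\text{where }\La(\theta)<\infty.
\]
Markov's inequality gives
\[
\mu_n(H_\theta)\leq e^{-n(\La(\theta)+\alpha)}\,\E\bigl[e^{\theta\ell(Y_n)}\bigr]\leq e^{-n\alpha+o(n)}.
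\]
As $\alpha$ is arbitrary, it suffices to find a finite subcover. Choose $M$ so large that $\P(\ell(X_1)\leq M)\geq e^{-\alpha}$. By~\eqref{negative}, $H_\theta\subset(-\infty,M)$ whenever $\theta\leq0$. So either $F\subset[0,M]$, and $F$ is compact, or the cover includes a half-line $H_\theta$ with $\theta>0$, and $F\setminus H_\theta$ is compact. In both cases a finite subcover exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{largedeviations} that $I$ is a convex rate function, so the first assertion follows from Propositions~\ref{lowerbound} and~\ref{upperbound}. For the second, subadditivity of $\ell$ and independence give $\La(\tau)\leq\log\E[e^{\tau\ell(X_1)}]<\infty$. The closed set $\{I\leq\alpha\}$ lies in $[0,(\alpha+\La(\tau))/\tau]$, and is therefore compact.
\end{proof}

\section{Concluding remarks}
\label{final}

\subsection{Other generating sets}

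Theorem~\ref{main} remains true for the word length of any finite generating set $S'$ of $G$. In the proof of Lemma~\ref{insertion}, an $S'$-edge between $U$ and its complement can be expanded into an $S$-path of bounded length, which visits $p$. An $S'$-geodesic from $g^{-1}$ to $bh$ therefore meets a finite set depending only on $p$. Using the meeting point in place of $p$ in the last display of that proof gives the lemma for $S'$, and nothing else changes.

\subsection{Other groups}

The free product structure was used only in Lemma~\ref{insertion}. Let a countable group act by isometries on a metric space with base point $o$, and put $\ell(g)=d(o,go)$. If the conclusion of Lemma~\ref{insertion} holds, then so does that of Theorem~\ref{main}. Since $\ell$ need not take integer values, one starts~\eqref{point} from
\[
\P(j\leq\ell(Y_{n-t})<j+1)\leq e^{K}Z_{n-t}(j),
\]
which costs a factor $e^{K+|\sigma|}$ in the bound for $\E[e^{\sigma\ell(Y_{n-t})}]$. This applies in particular when $\Ga$ contains a Schottky set in the sense of \cite{BMSS}.

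The argument says nothing about the finer questions raised in \cite[Sec.~6.2]{Corso}, such as strict convexity of $I$ or uniqueness of its zero. For non-elementary walks on hyperbolic spaces with a finite exponential moment, uniqueness of the zero is proved in \cite{BMSS}.

\end{document}
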